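# A pointwise rearrangement inequality and explicit two-sided stability for conformally invariant extension operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gluck found the sharp $L^p\to L^q$ inequality for a two-parameter family of conformally invariant extension operators. We show that it is the integrated form of a pointwise inequality: the hyperbolic rearrangement of any extension lies below the extension of a bubble of the same norm. At every radius, the gap is bounded above and below by explicit multiples of a squared distance to the bubbles. This gives the sharp inequality on its exact parameter range, which is larger than Gluck's, and a sharp weak-type inequality at the endpoint. It also gives two-sided stability, with explicit constants, for the inequality and its dual.

## 1. Introduction

### 1.1. Known results

Let $n\ge2$, $2-n<\alpha<n$ and $\alpha+2\beta<n$. Put
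$$E_{\alpha,\beta}F(x)=\int_{\partial\mathbb R^n_+}\frac{x_n^\beta F(y)}{|x-y|^{n-\alpha}}\,dy,\qquad p=\frac{2(n-1)}{n+\alpha-2},\qquad q=\frac{2n}{n-\alpha-2\beta}.$$
Gluck [G] found the best constant and the extremals in
$$\|E_{\alpha,\beta}F\|_{L^q(\mathbb R^n_+)}\le C\|F\|_{L^p(\partial\mathbb R^n_+)}\tag{1}$$
under hypotheses equivalent to $\beta\ge0$ and $q>p$. His theorem contains the conformal cases treated in [HWY, C, DZ, DGZ]. The strongest related results I know are these.

* Frank, Peteranderl and Read [FPR] proved stability with optimal exponents for (1) and its dual when $(\alpha,\beta)=(0,1)$ and $n\ge3$. Yang and Zhang [YZ] extended this to Gluck's range for $n\ge 3$. Both use compactness, so their constants are not explicit.
* In the limiting case $p=\infty$, sharp distributional inequalities are due to Kulikov [Ku] for $n=2$ and Kalaj [Ka] for all $n$. Chen, Gui and Zhang [CGZ] derived weighted Carleman inequalities from (1) and classified their bounded extremals.
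* Non-sharp strong and weak-type bounds for the Poisson transform defined below are classical; see [KRS] and its references.

### 1.2. Notation

All functions are real-valued, and $t^{[\gamma]}=|t|^\gamma\operatorname{sgn}t$. Let $d=n-1$. Let $S=\mathbb S^d$ have area $\omega$ and normalized measure $\sigma$. Norms on $S$ refer to $\sigma$.

Give the unit ball $\mathbb B\subset\mathbb R^n$ the hyperbolic metric $4|dx|^2/(1-|x|^2)^2$. Volumes, gradients, Laplacians and norms on $\mathbb B$ are hyperbolic. The geodesic ball $B_r$ centred at $0$ has boundary area $A(r)=\omega\sinh^dr$ and volume $m(r)=\int_0^rA$. The rearrangement of a function $u$ is
$$u^\#(r)=\inf\{t\ge0:\ |\{|u|>t\}|\le m(r)\}.$$

For $1<p<\infty$, with conjugate exponent $p'$, set
$$s=\frac d{p'},\qquad L=pp',\qquad \lambda=s(d-s)=\frac{d^2}L,\qquad \ell=\max(p,p'),\qquad \kappa=\frac d\ell .$$
Define the Poisson transform $\mathcal P$ and the radial function $\varphi$ by
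$$P_x(\zeta)=\frac{1-|x|^2}{|x-\zeta|^2},\qquad \mathcal Pf(x)=\int_SP_x^{\,s}f\,d\sigma,\qquad \varphi=\mathcal P1 .$$
We write $\varphi(r)$ for its value on $\partial B_r$. Up to isometries and a constant factor, $E_{\alpha,\beta}$ is the operator $\mathcal P:L^p(S)\to L^q(\mathbb B)$; see (15).

The normalized bubbles are $b_x=P_x^{d/p}$, $x\in\mathbb B$. For $\|f\|_p=1$ put
$$\delta(f)=1-\|\mathcal Pf\|_\infty,\qquad \operatorname{dist}(f)=\inf_{x,\pm}\big\|f^{[p/2]}\pm b_x^{p/2}\big\|_2 .$$
We show in Section 2 that
$$L^{-1}\operatorname{dist}(f)^2\le\delta(f)\le2\operatorname{dist}(f)^2,\tag{2}$$
and that $\delta(f)=0$ exactly when $f=\pm b_x$ for some $x$. Throughout,
$$\rho=(10n)^{-3}.$$

### 1.3. Results

**Theorem 1 (pointwise comparison).** *Let $n\ge2$, $1<p<\infty$, $\|f\|_p=1$ and $u=\mathcal Pf$. Then $\varphi-u^\#$ is nonincreasing, and for every $r\ge0$,*
$$\frac{\rho^n}{4L}\,e^{-dr}\,\delta(f)\ \le\ \varphi(r)-u^\#(r)\ \le\ \varphi(r)\,\delta(f).\tag{3}$$
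*In particular $u^\#\le\varphi$, and equality at a single radius forces $f=\pm b_x$. For every nondecreasing $G:[0,\infty)\to[0,\infty)$ and every measurable $\Omega$ with $|\Omega|=|B_r|$, $0<r\le\infty$,*
$$\int_\Omega G(|u|)\,dV\le\int_{B_r}G(\varphi)\,dV.\tag{4}$$

Gluck's inequality is the case $\Omega=\mathbb B$, $G(t)=t^q$, with $q>p$ and $q\ge n/s$. No convexity of $G$ is needed in (4).

**Theorem 2 (exact range and endpoint).**

(a) *Inequality (1) holds if and only if $q>\max(p,p')$, that is,*
$$\beta>-\frac{n-\alpha}{2(n-1)}\qquad\text{and}\qquad\alpha+\beta>\frac{n-\alpha}{2(n-1)}.$$
*The best constant is $2^{-s}\omega^{1/p'}\|\varphi\|_q$. Equality holds exactly for $F(y)=c\,(t^2+|y-y_0|^2)^{-(n+\alpha-2)/2}$ with $c\in\mathbb R$, $t>0$, $y_0\in\mathbb R^{d}$.*

(b) *If $p\ne2$, then*
$$\sup_{t>0}t^\ell\,|\{|\mathcal Pf|>t\}|\le\Lambda\|f\|_p^\ell,\qquad \Lambda=\frac{\omega}{d\,2^d}\left(\frac{\Gamma(d)\,\Gamma(d/2-\kappa)}{\Gamma(d/2)\,\Gamma(d-\kappa)}\right)^{\ell},$$
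*and $\Lambda$ is optimal. If $p=2$, no finite constant works.*

For $q>\ell$ put
$$N=\|\varphi\|_q,\qquad \Theta=N^{-q}\int_{B_\rho}\varphi^q\,dV,\qquad\psi_x=N^{-1}\mathcal Pb_x .$$

**Theorem 3 (two-sided stability).** *Let $n\ge2$, $1<p<\infty$ and $\ell<q<\infty$. If $\|f\|_p=1$, then*
$$\frac{\Theta}{2qL}\operatorname{dist}(f)^2\le1-\frac{\|\mathcal Pf\|_q}N\le2\operatorname{dist}(f)^2.\tag{5}$$
*If $\|g\|_{L^{q'}(\mathbb B)}=1$ and $\operatorname{dist}_*(g)=\inf_{x,\pm}\|g^{[q'/2]}\pm\psi_x^{q/2}\|_2$, then*
$$\frac{\Theta}{16q^2}\operatorname{dist}_*(g)^2\le1-\frac{\|\mathcal P^*g\|_{p'}}N\le2\operatorname{dist}_*(g)^2.\tag{6}$$

Theorem 3 implies the stability inequalities of [FPR, YZ]; see the remark in Section 5. It adds explicit constants and covers $n=2$ and $\beta<0$. Because the bounds are two-sided, the remainders cannot be improved by more than a constant factor. I do not claim that the constants in (5), (6) or the lower bound in (3) are optimal. Section 6 gives the corresponding stability result for the inequality of [CGZ].

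**Sources of the method.** The level-set argument is Talenti's [T], and the comparison with a radial eigenfunction is in the spirit of Chiti [Ch]. Level sets were applied to concentration problems by Nicola and Tilli [NT], and then in [Ku, Ka]. Expanding at a maximum point to obtain stability is an idea of Gómez, Guerra, Ramos and Tilli [GGRT]; see [GKMR] for holomorphic functions on the disc.

We use two sharp inequalities from the literature.

* **Isoperimetry** (Schmidt [Sch]). A bounded smooth open set in hyperbolic space with volume $m(r)$ has boundary area at least $A(r)$.
* **The Hardy–Littlewood–Sobolev inequality** (Lieb [Li]). If $0<s<d/2$ and $p=d/(d-s)$, the operator on $S$ with kernel $|\theta-\zeta|^{-2s}$ is bounded from $L^p$ to $L^{p'}$ and attains its norm at the constants.

## 2. Preliminaries

The following identities are standard [St]. Here $\Psi$ is a Möbius transformation of $\mathbb B$.
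$$\int_SP_x^d\,d\sigma=1,\qquad-\Delta_xP_x^s=\lambda P_x^s,\qquad P_{\Psi x}(\Psi\zeta)\,|\Psi'(\zeta)|=P_x(\zeta).$$
Thus $u=\mathcal Pf$ is real-analytic and $-\Delta u=\lambda u$. Since $\|P_x^s\|_{p'}=1$, we have $\|u\|_\infty\le\|f\|_p$.

The $L^p$-isometry $f\mapsto|\Psi'|^{d/p}f\circ\Psi$ replaces $u$ by $u\circ\Psi$. The orbit of $1$ under these isometries is $\{b_x\}$.

Let $x$ have geodesic polar coordinates $(r,\theta)$, and put $X=|\theta-\zeta|^2/4\in[0,1]$. Then
$$P_x(\zeta)=\frac1{\cosh r-(\theta\cdot\zeta)\sinh r}=\frac{e^{-r}}{X+e^{-2r}(1-X)}.\tag{7}$$
This is symmetric in $\theta$ and $\zeta$, so Fubini's theorem gives
$$\int_Su(r,\theta)\,d\sigma(\theta)=u(0)\varphi(r).\tag{8}$$

Put $U_0(r)=\int_{B_r}\varphi\,dV$. The divergence theorem gives
$$-\varphi'=\lambda U_0/A,\qquad\varphi(0)=1.\tag{9}$$
So $\varphi$ is strictly decreasing. By uniqueness for this Volterra equation, $\varphi$ is unchanged when $s$ is replaced by $d-s$. Since $\kappa=\min(s,d-s)$,
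$$e^{\kappa r}\varphi(r)=\int_S\big(X+e^{-2r}(1-X)\big)^{-\kappa}d\sigma .$$
This increases from $1$ to $\mathbf c=\int_SX^{-\kappa}d\sigma$ as $r$ goes from $0$ to $\infty$. Under $\sigma$, the variable $X$ has the Beta$(d/2,d/2)$ distribution. Hence
$$\mathbf c=\frac{\Gamma(d)\Gamma(d/2-\kappa)}{\Gamma(d/2)\Gamma(d-\kappa)}\quad(p\ne2),\qquad \mathbf c=\infty\quad(p=2).$$

For all $p$ and $0<\varepsilon<1$, the bound $X+e^{-2r}(1-X)\ge X^{1-\varepsilon}e^{-2\varepsilon r}$ gives $\varphi\le C_\varepsilon e^{-\kappa(1-2\varepsilon)r}$. Also $m(r)\le\omega e^{dr}/(d2^d)$, with asymptotic equality as $r\to\infty$. Therefore, for $0<q<\infty$,
$$\varphi\in L^q\iff q>\ell,\qquad\text{and}\qquad \sup_r m\varphi^\ell=\lim_{r\to\infty}m\varphi^\ell=\begin{cases}\Lambda,&p\ne2,\\ \infty,&p=2.\end{cases}\tag{10}$$

For bounded $f$ we have $|\mathcal Pf|\le\|f\|_\infty\varphi$. By density, $\mathcal Pf$ vanishes at infinity for every $f\in L^p$, so $|\mathcal Pf|$ attains its maximum.

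The next lemma is a signed version of Aldaz's refinement of Hölder's inequality [A].

**Lemma 4.** *On any measure space, if $1<p<\infty$ and $\|f\|_p=\|g\|_{p'}=1$, then*
$$\frac1{pp'}\|f^{[p/2]}-g^{[p'/2]}\|_2^2\le1-\int fg\le2\|f^{[p/2]}-g^{[p'/2]}\|_2^2 .$$

*Proof.* By symmetry assume $\tau=1/p\le1/2$. Put $a=|f|^{p/2}$, $b=|g|^{p'/2}$ and $Y=\tau a^2+(1-\tau)b^2-fg$. Then $\int Y=1-\int fg$ and $|fg|=a^{2\tau}b^{2-2\tau}$.

Suppose $fg\ge0$ at a point. The AM–GM inequality gives $fg\le2\tau ab+(1-2\tau)b^2$, so $Y\ge\tau(a-b)^2$. Adding the nonnegative quantity $(1-\tau)a^2+\tau b^2-a^{2-2\tau}b^{2\tau}$ to $Y$ gives
$$Y\le a^2+b^2-a^{2\tau}b^{2-2\tau}-a^{2-2\tau}b^{2\tau}\le(a-b)^2.$$
If instead $fg<0$, then
$$\tau(1-\tau)(a+b)^2\le\tau a^2+(1-\tau)b^2\le Y\le2\big(\tau a^2+(1-\tau)b^2\big)\le2(a+b)^2 .$$
Integrate, using $\tau\ge\tau(1-\tau)=1/(pp')$. ∎

Taking $g=\pm P_x^s$ proves (2). Since $|\mathcal Pf|$ attains its maximum, it also shows that $\delta(f)=0$ exactly when $f=\pm b_x$.

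## 3. The comparison

For $f\in L^p(S)$ write
$$u=\mathcal Pf,\quad T=\|u\|_\infty,\quad v=u^\#,\quad\mu(t)=|\{|u|>t\}|,\quad U(r)=\int_0^rvA .$$
Thus $U(r)$ is the largest integral of $|u|$ over a set of volume $m(r)$. Lemmas 5 and 6 are trivial when $u\equiv0$, so we exclude this case in their proofs.

**Lemma 5.** *The function $v$ is locally Lipschitz on $[0,\infty)$, and $-v'\le\lambda U/A$ almost everywhere. The quotient $U/U_0$ is nondecreasing, and*
$$T\le U/U_0\le v/\varphi.\tag{11}$$

*Proof.* The function $u$ is analytic and nonconstant, so its level sets and its critical set have measure zero. Hence $\mu$ is a continuous, strictly decreasing map of $(0,T]$ onto $[0,\infty)$. By the coarea formula it is locally absolutely continuous, with $-\mu'(t)=\int_{\{|u|=t\}}|\nabla u|^{-1}$ almost everywhere. The inverse function of $v$ is $r(t)=m^{-1}(\mu(t))$.

By Sard's theorem, $\{|u|>t\}$ is smooth and relatively compact for almost every $t\in(0,T)$. For such $t$, the divergence theorem gives
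$$\int_{\{|u|=t\}}|\nabla u|=\lambda\int_{\{|u|>t\}}|u|\,dV=\lambda U(r(t)).$$
The isoperimetric and Cauchy–Schwarz inequalities now give, almost everywhere,
$$A(r(t))^2\le-\mu'(t)\,\lambda U(r(t))=-r'(t)\,A(r(t))\,\lambda U(r(t)).$$
Divide by $A(r(t))^2$ and integrate in $t$. For $0<r_1<r_2$ this yields
$$0\le v(r_1)-v(r_2)\le\lambda\int_{r_1}^{r_2}U/A .$$
Since $U/A$ is bounded near $0$, the first assertion follows.

Let $W=vU_0-\varphi U$. Then $W(0)=0$, and by (9), $W'=v'U_0-\varphi'U\ge0$ almost everywhere. So $W\ge0$, which is the second inequality in (11). Moreover $(U/U_0)'=AW/U_0^2\ge0$, and $U/U_0\to T$ as $r\to0$. ∎

**Lemma 6.** $U(r)\le\|f\|_p\,U_0(r)$ *for all $r$.*

*Proof.* The map $\mathcal P:L^p\to L^\infty$ is continuous, and rearrangement is a contraction in $L^\infty$. So we may assume that $f$ is continuous.

First let $p\ne2$. We claim that there is a bounded function $f_\infty$ with
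$$e^{\kappa r}u(r,\cdot)\to\mathbf c f_\infty\ \text{ uniformly as } r\to\infty,\qquad\|f_\infty\|_\ell\le\|f\|_p.\tag{12}$$

If $p<2$, then $\kappa=s$ and $\ell=p'$. Put $f_\infty(\theta)=\mathbf c^{-1}\int X^{-s}f(\zeta)\,d\sigma(\zeta)$. By (7),
$$|e^{sr}u-\mathbf cf_\infty|\le\|f\|_\infty\big(\mathbf c-e^{sr}\varphi(r)\big)\to0.$$
The norm bound in (12) is Lieb's inequality.

If $p>2$, then $\kappa<s$ and $\ell=p$. The kernel $P_x^s/\varphi(r)$ is positive, has integral one, and is at most $e^{(\kappa-s)r}X^{-s}$. It is therefore an approximate identity, and (12) holds with $f_\infty=f$.

For a bounded function $k\ge0$ on $S$, dominated convergence gives
$$t^\ell\,|\{k(\theta)e^{-\kappa r}>t\}|=t^\ell\int_Sm\Big(\frac1\kappa\log_+\frac{k}t\Big)d\sigma\ \longrightarrow\ \frac{\omega}{d2^d}\int_Sk^\ell\,d\sigma\qquad(t\to0).$$
By (12), outside a compact set $|u|$ lies between the two functions $(\mathbf c|f_\infty|\pm\varepsilon)_+e^{-\kappa r}$. Letting $\varepsilon\to0$, we get $t^\ell\mu(t)\to\Lambda\|f_\infty\|_\ell^\ell$ as $t\to0$.

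Equivalently, $mv^\ell\to\Lambda\|f_\infty\|_\ell^\ell$ as $r\to\infty$. By (10), $v/\varphi\to\|f_\infty\|_\ell\le\|f\|_p$. Lemma 5 then gives $U/U_0\le\|f\|_p$ at every radius.

Now let $p=2$, and fix a relatively compact set $\Omega$ of volume $m(r)$. We have proved $\int_\Omega|\mathcal Pf|\,dV\le\|f\|_pU_0(r)$ for all other exponents. Both sides are continuous in the exponent, so it holds for $p=2$ too. Take $\Omega=\{|u|>v(r)\}$. ∎

From now on let $\|f\|_p=1$ and $\delta=\delta(f)=1-T$. Put
$$z=\varphi-v,\qquad D(r)=U_0(r)-U(r)=\int_0^rzA .$$
By (9) and Lemmas 5 and 6, $-z'\ge\lambda D/A\ge0$. Thus $z$ is nonincreasing. Since $z\to0$ at infinity,
$$z(r)\ge\lambda\int_r^\infty\frac{D(t)}{A(t)}\,dt\ge0.\tag{13}$$
This proves $u^\#\le\varphi$, and shows that $D$ is nondecreasing. To make (13) quantitative, it suffices to bound $D$ from below at one radius.

## 4. The deficit at one small radius

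**Proposition 7.** $D(\rho)\ge\frac12\,\delta\,m(\rho)$.

*Proof.* For $0\le t\le r$ we have $\sinh t\le(t/r)\sinh r$ and $\cosh t\le\cosh r$. These give $\frac1n\tanh r\le m/A\le\frac rn$. Combine this with (9), $\varphi m\le U_0\le m$ and $\lambda\le d^2/4$. For every $p$ and $0\le r\le1/n$, we obtain in turn
$$-\varphi'(r)\le\frac{\lambda r}n,\qquad\varphi(r)\ge1-\frac{\lambda r^2}{2n}\ge\frac{15}{16},\qquad-\varphi'(r)\ge\frac{\lambda r}{2n}.\tag{14}$$

Put $\eta=\lambda\rho^2/(2n)$. If $\delta\ge2\eta$, then $z\ge1-\eta-T\ge\delta/2$ on $[0,\rho]$, and we are done. So assume $\delta<2\eta$. Then
$$L\delta<n\rho^2<10^{-6},\qquad T>4/5 .$$
After a Möbius transformation and a change of sign, we may assume $u(0)=T$. Then $\nabla u(0)=0$, so
$$\int_S(f-T)\,d\sigma=0,\qquad\int_S\zeta\,(f-T)\,d\sigma=0 .$$

*Step 1: the set $\Omega=\{|u|>v(\rho)\}$ lies in $B_{7\rho}$.*

If $x\in\Omega$, then (11) gives $|u(x)|>T\varphi(\rho)\ge1-3\eta$. By Lemma 4, for a suitable sign,
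$$\|f^{[p/2]}-1\|_2\le\sqrt{2L\eta},\qquad\|f^{[p/2]}\pm P_x^{d/2}\|_2\le\sqrt{3L\eta}.$$
Since $|1-P_x^{d/2}|\le1+P_x^{d/2}$, either sign yields
$$\|1-P_x^{d/2}\|_2^2\le10L\eta=5d^2\rho^2/n .$$
The left side equals $2(1-\tilde\varphi(r))$, where $\tilde\varphi$ is the function $\varphi$ for $p=2$ and $r$ is the distance from $x$ to $0$. It increases with $r$. By (14) with $\lambda=d^2/4$, its value at $r=7\rho$ is at least $\frac{49}8d^2\rho^2/n$. Hence $r<7\rho$.

*Step 2: $\|f-T\|_1\le\frac4p\sqrt{L\delta}$.*

Let $Z(y)=p'\big(|1-y/p|^p-1+y\big)$. It is convex on $\mathbb R$, with $Z(0)=Z'(0)=0$. On $[0,1]$,
$$Z''(y)=(1-y/p)^{p-2}\ge(1-y/p)^p\ge1-y,$$
so $Z(y)\ge y^2/3$ there. Take $y=p(1-f)$. Jensen's inequality gives
$$Z\Big(\int y_+\,d\sigma\Big)\le\int Z(y_+)\,d\sigma\le\int Z(y)\,d\sigma=L\delta<\tfrac13 .$$
As $Z$ increases on $[0,\infty)$, it follows that $\int y_+\le\sqrt{3L\delta}$. Finally,
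$$\|f-T\|_1=2\int(T-f)_+\,d\sigma\le\frac2p\int y_+\,d\sigma\le\frac4p\sqrt{L\delta}.$$

*Step 3: the function $w=u-T\varphi$ satisfies $|w|\le M:=200\lambda\rho^2\sqrt{L\delta}$ on $B_{7\rho}$.*

Let $H(r)=\cosh r-(\theta\cdot\zeta)\sinh r$. Then $H''=H$, $|H'|\le H$ and $H\ge e^{-r}$. So for $r\le7\rho$,
$$|(H^{-s})''|=H^{-s}\big|s(s+1)(H'/H)^2-s\big|\le e^{sr}\max(s,s^2)\le2sd .$$
By (7) and Taylor's theorem, $|P_x^s-1-sr\,\theta\cdot\zeta|\le sd\,r^2$.

Now $w=\mathcal P(f-T)$, and $f-T$ is orthogonal to affine functions. Therefore $|w|\le49sd\rho^2\|f-T\|_1$ on $B_{7\rho}$. Step 2 and the identity $sd/p=\lambda$ give the claim. In particular $u\ge\frac34-M>0$ on $B_{7\rho}$.

*Step 4: the term linear in $w$ cancels.*

Let $t=T\varphi(\rho)$ and $\chi=T\varphi-t$. The radial function $\chi$ is positive exactly on $B_\rho$. On $B_{7\rho}$ we have
$$(u-t)_+=(\chi+w)_+\le(\chi+w)\mathbf 1_{B_\rho}+(M-|\chi|)_+ .$$
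By (8), $\int_{B_\rho}w\,dV=0$. Since $\Omega\subset B_{7\rho}$ and $|\Omega|=m(\rho)$,
$$U(\rho)=\int_\Omega u\,dV\le t\,m(\rho)+\int_{B_{7\rho}}(u-t)_+\,dV\le TU_0(\rho)+\mathcal E,$$
where $\mathcal E=\int_0^{7\rho}(M-|\chi(r)|)_+A(r)\,dr$.

By (14), for $r\le7\rho$,
$$|\chi(r)|\ge\frac{T\lambda}{4n}|r^2-\rho^2|\ge k|r-\rho|,\qquad k=\frac{\lambda\rho}{5n}.$$
Our choice of $\rho$ gives
$$\frac Mk=1000\,n\rho\sqrt{L\delta}\le1000\,n^{3/2}\rho^2\le\frac\rho n,\qquad\frac{M^2}k=2\cdot10^5\,d^2n\rho^3\delta .$$
So the integrand of $\mathcal E$ vanishes for $r>(1+1/n)\rho$. For $r\le(1+1/n)\rho$,
$$A(r)\le\omega\rho^d(1+1/n)^d\cosh^d(2\rho)\le3\omega\rho^d\le\frac{3n\,m(\rho)}\rho .$$
Since $\int_{\mathbb R}(M-k|r-\rho|)_+\,dr=M^2/k$, we get
$$\mathcal E\le6\cdot10^5\,n^4\rho^2\,\delta\,m(\rho)=\frac{3}{5n^2}\,\delta\,m(\rho)\le\frac3{20}\,\delta\,m(\rho).$$
Therefore
$$D(\rho)\ge\delta U_0(\rho)-\mathcal E\ge\Big(\frac{15}{16}-\frac3{20}\Big)\delta\,m(\rho)\ge\frac12\,\delta\,m(\rho).\qquad∎$$

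## 5. Proofs of the theorems

**Proof of Theorem 1.** Section 3 shows that $z$ is nonincreasing. The upper bound in (3) is the inequality $v\ge T\varphi$ from (11).

For the lower bound, use (13), the monotonicity of $D$ and Proposition 7. Since $m(\rho)\ge\omega\rho^n/n$ and $A(t)\le\omega2^{-d}e^{dt}$,
$$z(r)\ge\lambda D(\rho)\int_{r+\rho}^\infty\frac{dt}{A(t)}\ge\frac{d}{2nL}\,\rho^n(2e^{-\rho})^de^{-dr}\delta\ge\frac{\rho^n}{4L}e^{-dr}\delta .$$

Finally, $v\le\varphi$ implies
$$|\Omega\cap\{|u|>t\}|\le\min\big(|B_r|,|\{\varphi>t\}|\big)=|B_r\cap\{\varphi>t\}|,$$
and likewise with $\ge t$ in place of $>t$. The layer-cake formula gives (4). ∎

**Proof of Theorem 2.** By Theorem 1 and (10), $\mathcal P:L^p\to L^q$ is bounded exactly when $q>\ell$. Its norm is then $\|\varphi\|_q$, attained exactly at multiples of the $b_x$. Part (b) follows in the same way, because $\sup_tt^\ell\mu(t)=\sup_rm(r)v(r)^\ell$.

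It remains to pass to the half-space. The map $\mathcal Cx=-e_n+2(x+e_n)/|x+e_n|^2$ is an isometry from $(\mathbb R^n_+,x_n^{-2}|dx|^2)$ onto $\mathbb B$. With $J(y)=2/(1+|y|^2)$ it satisfies
$$P_{\mathcal Cx}(\mathcal Cy)=\frac{2x_n}{J(y)|x-y|^2},\qquad d\sigma(\mathcal Cy)=\omega^{-1}J(y)^d\,dy .$$
Define $f(\mathcal Cy)=\omega^{1/p}J(y)^{-d/p}F(y)$, so that $\|f\|_p=\|F\|_p$. Since $s=(n-\alpha)/2=\beta+n/q$,
$$x_n^{n/q}E_{\alpha,\beta}F(x)=2^{-s}\omega^{1/p'}\,\mathcal Pf(\mathcal Cx).\tag{15}$$
Hence $\|E_{\alpha,\beta}F\|_{L^q(dx)}=2^{-s}\omega^{1/p'}\|\mathcal Pf\|_q$. Multiples of the $b_x$ correspond to the stated functions $F$.

From $\beta=d/p'-n/q$ and $\alpha=n-2d/p'$, we see that $q>p'$ means $\beta>-1/p'$, and $q>p$ means $\alpha+\beta>1/p'$. ∎

**Proof of Theorem 3.** We first prove
$$\frac\Theta2(1-T^q)\le1-\frac{\|u\|_q^q}{N^q}\le1-T^q.\tag{16}$$
The upper bound follows from $v\ge T\varphi$. For the lower bound we may assume $\delta>0$. The function $y\mapsto1-(1-y)^q$ is concave on $[0,1]$, and $0\le z\le z/\varphi\le\delta$. Hence
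$$\varphi^q-v^q=\varphi^q\big(1-(1-z/\varphi)^q\big)\ge\frac{1-T^q}\delta\,\varphi^qz .$$
Both $\varphi^q$ and $z$ are nonnegative and nonincreasing in $r$. Chebyshev's integral inequality and Proposition 7 give
$$\int_{\mathbb B}\varphi^qz\,dV\ge\frac{D(\rho)}{m(\rho)}\int_{B_\rho}\varphi^q\,dV\ge\frac\delta2\,\Theta N^q .$$
This proves (16).

Since $1-t\le1-t^q\le q(1-t)$ on $[0,1]$, it follows that
$$\frac\Theta{2q}\,\delta\le1-\frac{\|u\|_q}N\le\delta.\tag{17}$$
Together with (2), this gives (5).

For (6), let $\varepsilon=1-\|\mathcal P^*g\|_{p'}/N$. Testing $\mathcal P^*g$ against $\pm b_x$ gives $\varepsilon\le1\mp\int g\psi_x\,dV$. Lemma 4 then gives the upper bound.

The lower bound is trivial if $\varepsilon=1$, because $\operatorname{dist}_*(g)\le2$. Otherwise choose $f$ with $\|f\|_p=1$ and $\int gu\,dV=N(1-\varepsilon)$, where $u=\mathcal Pf$. Then $N(1-\varepsilon)\le\|u\|_q\le N$, so (17) gives $\delta\le2q\varepsilon/\Theta$.

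Applying one isometry and one sign change to both $g$ and $u$, we may assume $u(0)=T$. Put $\hat u=u/\|u\|_q$. Using (8) in the second integral,
$$\int g\hat u\,dV\ge1-\varepsilon,\qquad\int\hat u\,\psi_0^{q-1}\,dV=\frac{TN}{\|u\|_q}\ge1-\delta .$$
Apply Lemma 4 to both pairings and use the triangle inequality:
$$\|g^{[q'/2]}-\psi_0^{q/2}\|_2^2\le qq'\big(\sqrt\varepsilon+\sqrt\delta\big)^2\le\frac{8q^2q'}\Theta\,\varepsilon .$$
Since $q'<2$, this proves (6). ∎

**Remark (comparison with [FPR, YZ]).** The changes of variables in (15) preserve our distances, and so do Möbius transformations. For $p\ge2$ and $t\in\mathbb R$,
$$|t-1|^2+|t-1|^p\le2^{p+1}|t^{[p/2]}-1|^2 .$$
So (5) controls the two-term remainder $\|\cdot\|_2^2+\|\cdot\|_p^p$ of those papers.

For $p\le2$ and unit vectors $f,b\in L^p$, the mean value theorem and Hölder's inequality give
$$\|f-b\|_p^2\le8\|f^{[p/2]}-b^{[p/2]}\|_2^2 .$$
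This recovers their remainder for $p<2$. With $q'$ in place of $p$, it recovers their dual remainder from (6).

## 6. The Carleman limit

Because $\rho$ does not depend on $p$, estimate (16) survives the limit $p\to\infty$. For $h\in L^1(S)$ with $\int e^h\,d\sigma=1$, put
$$\mathcal Hh(x)=\int_SP_x^dh\,d\sigma,\qquad K_h(x)=\int_SP_x^d\log\frac{P_x^d}{e^h}\,d\sigma,\qquad\mathcal K(h)=\inf_xK_h(x).$$
Thus $\mathcal K(h)\ge0$ measures, in relative entropy, how far $e^h$ is from the family $\{P_x^d\}$. For $\gamma>1$, let $\nu$ be the probability measure proportional to $e^{-\gamma K_0}dV$. The proof below shows that this density is integrable.

**Corollary 8.** *For all such $h$ and $\gamma$,*
$$\frac{\nu(B_\rho)}2\big(1-e^{-\gamma\mathcal K(h)}\big)\le1-\int_{\mathbb B}e^{\gamma\mathcal Hh}\,d\nu\le1-e^{-\gamma\mathcal K(h)} .$$
*The middle term vanishes exactly when $e^h=P_x^d$ for some $x$.*

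Nonnegativity of the middle term is the weighted Carleman inequality of [CGZ], where equality was classified for $h\in L^\infty$. The case $n=\gamma=2$ is Carleman's inequality.

*Proof.* For $p\ge2$, let $u_p$ be the Poisson transform of $e^{h/p}$ with exponent $p$. Power means decrease to the geometric mean, so as $p\to\infty$,
$$u_p(x)^p=\Big(\int_S(e^hP_x^{-d})^{1/p}P_x^d\,d\sigma\Big)^p\ \downarrow\ e^{-K_h(x)} .$$
These functions and their limit are continuous and vanish at infinity. By Dini's theorem the convergence is uniform. Hence $\|u_p\|_\infty^p\to e^{-\mathcal K(h)}$, and the infimum defining $\mathcal K(h)$ is attained.

Moreover $u_p^{\gamma p}\le u_2^{2\gamma}$, which is integrable by (4) and (10). The same statements hold for $h=0$. Take $q=\gamma p$ in (16) and let $p\to\infty$, using dominated convergence and $K_0-K_h=\mathcal Hh$. The equality statement follows because $K_h(x)=0$ exactly when $e^h=P_x^d$. ∎
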